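\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amssymb,bbm,geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\arxiv}[1]{{\tt arXiv:#1}}
\def\HC{{\operatorname{HC}}}
\def\gr{\operatorname{gr}}
\def\ad{\operatorname{ad}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\k{{\mathbbm k}}
\def\F{{\mathrm F}}
\def\eps{{\varepsilon}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gs}{{\g_\sigma}}
\newcommand{\Ys}{Y_n(\sigma)}
\newcommand{\sE}{{^\sigma\!}E}
\newcommand{\sF}{{^\sigma\!}F}

\begin{document}
\title[The centre of modular shifted Yangians]{The centre of modular shifted Yangians: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan and Topley determined the centre of the shifted Yangian $\Ys$ over a field of characteristic $p>0$. We give a short proof of their theorem for all $n$, $p$ and $\sigma$. It uses a filtration, depending on $p$, in which the top terms of the $p$-central elements are read off from the Frobenius map. The $p$th powers of root vectors are shown to be central by a change of shift matrix, which reduces the question to the identity $e_{i,j}^p=0$ for off-diagonal matrix units.
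\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the centre of the Yangian $Y_n$ of $\gl_n$ is freely generated by the coefficients of the quantum determinant \cite[Theorem 2.13]{MNO}. Over a field $\k$ of characteristic $p>0$ the centre is much larger. Brundan and Topley \cite{BT} determined it, both for $Y_n$ and for the shifted Yangians $\Ys$ of Brundan and Kleshchev \cite{BK2}. Their result is the starting point for the work of Goodwin and Topley on restricted finite $W$-algebras \cite{GT}. The aim of this article is to prove it with much less computation.

We recall the result first for $Y_n$ itself. This algebra has generators $T_{i,j}^{(r)}$, for $1\le i,j\le n$ and $r>0$, and relations
\begin{equation}\label{rtt}
\big[T_{i,j}^{(r+1)},T_{k,l}^{(s)}\big]-\big[T_{i,j}^{(r)},T_{k,l}^{(s+1)}\big]
=T_{k,j}^{(r)}T_{i,l}^{(s)}-T_{k,j}^{(s)}T_{i,l}^{(r)}
\qquad(r,s\ge0),
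\end{equation}
where $T_{i,j}^{(0)}:=\delta_{i,j}$. The Gauss factorization of the matrix of series $T_{i,j}(u):=\sum_{r\ge0}T_{i,j}^{(r)}u^{-r}$ produces diagonal series $D_i(u)$ and root vectors $E_{i,j}^{(r)},F_{i,j}^{(r)}$. Put
\begin{align}
C(u)&:=D_1(u)D_2(u-1)\cdots D_n(u-n+1),\label{Cdef}\\
B_i(u)&:=D_i(u)D_i(u-1)\cdots D_i(u-p+1),\label{Bdef}\\
BC(u)&:=C(u)C(u-1)\cdots C(u-p+1).\label{BCdef}
\end{align}
The coefficients $C^{(r)}$ generate the {\em Harish-Chandra centre}. The coefficients $B_i^{(rp)}$ and the $p$th powers of the root vectors generate the {\em $p$-centre}. The theorem \cite[Theorem 5.11]{BT} says that these two subalgebras generate the centre. It also gives free polynomial generators for both of them, for their intersection and for the whole centre. Theorem~\ref{main} below is the full statement, for any shift matrix.

Two parts of the proof in \cite{BT} are laborious. One is the computation of top terms in the loop filtration. These depend on cancellations modulo $p$, which are analysed in \cite[\S2]{BT} using symmetric functions and binomial identities. The other is the centrality of the $p$th powers. This is checked against each kind of Drinfeld generator, by means of five families of commutator identities \cite[Lemmas 4.9 and 5.3]{BT}. Chang and Hu have since obtained analogous theorems for super Yangians, for parabolic generators and for orthogonal Yangians \cite{CH1,CH2,CH3}. The centrality results of \cite{BT,CH3} are carried over to Lyndon root vectors in \cite{CHH1}.

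We replace those two parts by the following arguments, which we have not found in the literature.
\begin{itemize}
\item We place $T_{i,j}^{(r)}$ in degree $pr-1$. The associated graded algebra is then the symmetric algebra of $\gl_n[t]$, with its usual Poisson bracket. The shifts of $u$ in (\ref{Cdef})--(\ref{BCdef}) do not affect the top terms that we need, so $B_i^{(rp)}$ has the same top term as $(D_i^{(r)})^p$.
\item Each root vector $x$ lies in a shifted Yangian that has an isomorphism to another one taking $x$ to some $T_{i,j}^{(1)}$ with $i\ne j$. The $p$th power of $T_{i,j}^{(1)}$ is central because $e_{i,j}^p=0$. We show that an element of $Y_n$ which commutes with any one shifted Yangian is central in $Y_n$. Hence $x^p$ is central.
\end{itemize}

The other ideas are known. The upper bound for the centre comes from bracketing with high powers of $t$, as in \cite[Proposition 2.12]{MNO} and \cite[Lemma 3.2]{BT}. The change of shift matrix is from \cite{BK2}. It appears in \cite[Corollary 5.5]{BT}, where it transports centrality that has already been proved by computation. For the diagonal elements we use a conjugation formula of the kind given by Gautam and Toledano Laredo \cite[\S2]{GTL}, which is used in characteristic $p$ in \cite[\S5]{CHH2}. Integral forms of shifted Yangians also appear in \cite{GT}.

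No result in positive characteristic is assumed. The proof takes as input the PBW theorem for the complex Yangian and three facts from \cite{BK1,BK2} about complex shifted Yangians, stated in Theorem~\ref{BK}. The modular Drinfeld presentations and the loop filtration formulae of \cite{BT} are not needed, and we do not reprove them.

Sections 2 and 3 contain elementary lemmas about power series and symmetric invariants. Section 4 introduces the filtration and reduces the complex results modulo $p$. Section 5 proves the main theorem, then deduces freeness over the centre and the description of the centre by RTT generators.

\vspace{2mm}
\noindent
{\bf General conventions.}
We fix $n\ge1$ and an arbitrary field $\k$ of characteristic $p>0$. The matrix units of $\gl_n$ are denoted $e_{i,j}$. The $u^{-r}$-coefficient of a series $X(u)$ is denoted $X^{(r)}$. Filtrations $\F_0A\subseteq\F_1A\subseteq\cdots$ of algebras are exhaustive, with $\F_dA=0$ for $d<0$, and subalgebras carry the induced filtration. For $a\in\F_dA$, its image $\gr_da\in\F_dA/\F_{d-1}A$ is called its {\em symbol} when $d$ is understood. We will use the following standard fact repeatedly.

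\begin{Lemma}\label{lift}
Let $A$ be a commutative filtered $\k$-algebra, and let $a_\lambda\in\F_{d_\lambda}A$ be elements whose symbols $\bar a_\lambda$ are algebraically independent. Then the $a_\lambda$ freely generate a subalgebra $A'$ with $\gr A'=\k[\bar a_\lambda]$. If $\gr A\subseteq\k[\bar a_\lambda]$, then $A'=A$.
\end{Lemma}

\begin{proof}
Give $a_\lambda$ weight $d_\lambda$. The symbol of a non-zero polynomial in the $a_\lambda$ is its part of highest weight evaluated at the $\bar a_\lambda$, and this is non-zero. This proves the first claim. The second follows by induction on degree.
\end{proof}

\section{Power series}

Let $A$ be a filtered $\k$-algebra. Call $X(u)\in A[[u^{-1}]]$ {\em bounded} if $X^{(0)}\in\k$ and $X^{(r)}\in\F_{pr-1}A$ for all $r>0$. For bounded series $X_1(u),\dots,X_k(u)$ and $r_1,\dots,r_k>0$, we have
\begin{equation}\label{prod}
X_1^{(r_1)}\cdots X_k^{(r_k)}\in\F_{p(r_1+\cdots+r_k)-k}A.
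\end{equation}
Note also that $(u-c)^{-r}\in u^{-r}+u^{-r-1}\k[[u^{-1}]]$ for $c\in\k$.

\begin{Lemma}\label{sum}
Let $X_1(u),\dots,X_n(u)$ be bounded series with constant term $1$. Then $X(u):=X_1(u)X_2(u-1)\cdots X_n(u-n+1)$ is bounded, and $\gr_{pr-1}X^{(r)}=\sum_i\gr_{pr-1}X_i^{(r)}$ for $r>0$.
\end{Lemma}

\begin{proof}
The difference $X^{(r)}-\sum_iX_i^{(r)}$ is a linear combination of non-empty products as in (\ref{prod}) with $r_1+\cdots+r_k\le r$, and with either $k\ge2$ or $r_1<r$. All of these lie in $\F_{pr-2}A$.
\end{proof}

\begin{Lemma}\label{norm}
Let $X(u)$ be a bounded series whose coefficients commute with each other, and set $N(u):=X(u)X(u-1)\cdots X(u-p+1)$.
\begin{enumerate}
\item For $r>0$, we have $N^{(rp)}\in\F_{p(pr-1)}A$, with symbol $\big(\gr_{pr-1}X^{(r)}\big)^p$.
\item We have $N(u-1)=N(u)$. For $s>0$, the element $N^{(s)}$ is a linear combination of the $N^{(rp)}$ with $0<rp\le s$.
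\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The $u^{-rp}$-coefficient of $X(u)^p$ is $(X^{(r)})^p$. It differs from $N^{(rp)}$ by a linear combination of non-empty products as in (\ref{prod}) with $r_1+\cdots+r_k\le rp-1$. These lie in $\F_{p(pr-1)-1}A$.

(2) The first claim holds because $X(u-p)=X(u)$. Let $\lambda:A\to\k$ be a linear map that kills $N^{(rp)}$ whenever $0<rp\le s$. The series $\sum_{m>0}\lambda(N^{(m)})u^{-m}$ is invariant under $u\mapsto u-1$. If its first non-zero term is $au^{-m}$, then comparing $u^{-m-1}$-coefficients gives $ma=0$. So $p\mid m$, which forces $m>s$. Thus $\lambda(N^{(s)})=0$ for every such $\lambda$.
\end{proof}

\section{The shifted current algebra}

\subsection{Notation}
A {\em shift matrix} $\sigma=(s_{i,j})_{1\le i,j\le n}$ has non-negative integer entries, with $s_{i,k}=s_{i,j}+s_{j,k}$ whenever $j$ lies weakly between $i$ and $k$. Its diagonal is zero, and the entries $s_{i,i+1}$ and $s_{i+1,i}$ may be chosen freely. Its transpose is denoted $\sigma^T$.

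Let $\g:=\gl_n\otimes\k[t]$, and let $\gs$ be the span of the $e_{i,j}t^r$ with $r\ge s_{i,j}$. Put $z_r:=(e_{1,1}+\cdots+e_{n,n})t^r\in\gs$. The symmetric algebra $S(\g)$ has a Poisson bracket extending the Lie bracket of $\g$.

\subsection{Symmetric invariants}
For $f\in S(\g)$ and $s\ge0$, consider the matrix
$$
\nabla_{\!s}f:=\sum_b\frac{\partial f}{\partial(bt^s)}\,b\ \in\ M_n(S(\g)),
$$
where $b$ runs over a basis of $\gl_n$. It does not depend on the choice of basis.

\begin{Lemma}\label{grad}
Let $f\in S(\g)$ and $y\in\gl_n$, and suppose that $\{yt^r,f\}=0$ for all large $r$. Then $[y,\nabla_{\!s}f]=0$ for all $s$, and $\{yt^r,f\}=0$ for all $r\ge0$.
\end{Lemma}

\begin{proof}
Write $[y,\nabla_{\!s}f]=\sum_bf_{b,s}\,b$ with $f_{b,s}\in S(\g)$. By the Leibniz rule,
$$
\{yt^r,f\}=\sum_{b,s}f_{b,s}\cdot bt^{r+s}\qquad\text{for all }r\ge0.
$$
For large $r$, the $bt^{r+s}$ are distinct variables, none of which occurs in any $f_{b',s'}$. So every $f_{b,s}$ is zero, and both claims follow.
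\end{proof}

\begin{Corollary}\label{inv}
If $f\in S(\gs)$ satisfies $\{\gs,f\}=0$, then $f$ is a polynomial in the algebraically independent elements
\begin{equation}\label{invgens}
\{z_r\mid r\ge0\}\cup\big\{(e_{i,j}t^r)^p\;\big|\;(i,j)\ne(1,1),\ r\ge s_{i,j}\big\}.
\end{equation}
\end{Corollary}

\begin{proof}
By Lemma~\ref{grad}, each $\nabla_{\!s}f$ commutes with all of $\gl_n$, so it is a scalar matrix. Take the basis of $\gl_n$ made up of the identity matrix and the $e_{i,j}$ with $(i,j)\ne(1,1)$. In the corresponding variables we get $\partial f/\partial(e_{i,j}t^s)=0$ for $(i,j)\ne(1,1)$. So these variables occur in $f$ only with exponents divisible by $p$.
\end{proof}

\section{Modular Yangians and their filtration}

\subsection{The filtration}
For a commutative ring $R$, let $Y_{n,R}=Y_{n,\Z}\otimes_\Z R$ be the $R$-algebra defined by the relations (\ref{rtt}), and put $Y_n:=Y_{n,\k}$. Summing (\ref{rtt}) telescopically gives, for $r,s>0$,
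\begin{multline}\label{comm}
\big[T_{i,j}^{(r)},T_{k,l}^{(s)}\big]
=\delta_{k,j}T_{i,l}^{(r+s-1)}-\delta_{i,l}T_{k,j}^{(r+s-1)}\\
+\sum_{m=1}^{r-1}\Big(T_{k,j}^{(m)}T_{i,l}^{(r+s-1-m)}-T_{k,j}^{(r+s-1-m)}T_{i,l}^{(m)}\Big).
\end{multline}
Give the generator $T_{i,j}^{(r)}$ degree $pr-1$, and let $\F_d=\F_dY_{n,R}$ be the span of all monomials in the generators of total degree at most $d$. This is the only filtration that we use. After dividing degrees by $p$, it lies between the canonical filtration (degree $r$) and the loop filtration (degree $r-1$) of \cite[\S2]{BK1}.

In (\ref{comm}), the linear terms have degree $p(r+s-1)-1$ and the quadratic terms have degree one less. By the Leibniz rule, $[\F_a,\F_b]\subseteq\F_{a+b-p+1}$. As $p\ge2$, the algebra $\gr Y_{n,R}$ is therefore commutative, and it has a Poisson bracket
\begin{equation}\label{poisson}
\{\gr_ax,\gr_by\}:=\gr_{a+b-p+1}[x,y].
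\end{equation}

\begin{Lemma}\label{pbw}
The ring $Y_{n,\Z}$ embeds in $Y_{n,\C}$. For any $R$, there is an isomorphism of Poisson algebras $S(\gl_n(R[t]))\cong\gr Y_{n,R}$ taking $e_{i,j}t^{r-1}$ to $\gr_{pr-1}T_{i,j}^{(r)}$.
\end{Lemma}

\begin{proof}
Fix an order on the generators. Since $\gr Y_{n,R}$ is commutative, the ordered monomials of degree at most $d$ span $\F_d$. The PBW theorem \cite[\S3]{BK1} says that the ordered monomials are linearly independent in $Y_{n,\C}$. Hence they form a basis of $Y_{n,\Z}$, and so of every $Y_{n,R}$. This gives the embedding, and shows that the symbols of the generators freely generate $\gr Y_{n,R}$. Their brackets are given by the linear terms of (\ref{comm}).
\end{proof}

From now on we treat this isomorphism as an identification. In particular, $\gr Y_n=S(\g)$.

\subsection{Drinfeld generators}
The matrix $T(u):=(T_{i,j}(u))$ factors uniquely as $F(u)D(u)E(u)$, with $F(u)$ lower unitriangular, $D(u)$ diagonal and $E(u)$ upper unitriangular. Let $D_i(u)$, $E_i(u)$ and $F_i(u)$ be the $(i,i)$-entry of $D(u)$, the $(i,i+1)$-entry of $E(u)$ and the $(i+1,i)$-entry of $F(u)$, respectively. We have $D_i^{(0)}=1$.

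Solve for the coefficients of the three factors by induction on $r>0$. This shows that $D_i^{(r)}$, $E_i^{(r)}$ and $F_i^{(r)}$ equal $T_{i,i}^{(r)}$, $T_{i,i+1}^{(r)}$ and $T_{i+1,i}^{(r)}$, respectively, plus integer combinations of products of two or more generators whose superscripts sum to $r$. So they are defined over $\Z$, they lie in $\F_{pr-1}$, and they have the same symbols as these three generators. Also $E_i^{(1)}=T_{i,i+1}^{(1)}$.

The {\em shifted Yangian} $Y_{n,R}(\sigma)$ is the subalgebra of $Y_{n,R}$ generated by
\begin{equation}\label{gens}
D_i^{(r)}\ \ (r>0),\qquad E_i^{(r)}\ \ (r>s_{i,i+1}),\qquad F_i^{(r)}\ \ (r>s_{i+1,i}).
\end{equation}
We write $\Ys$ when $R=\k$. Its root vectors $\sE_{i,j}^{(r)}$ $(r>s_{i,j})$ and $\sF_{i,j}^{(r)}$ $(r>s_{j,i})$, for $i<j$, are defined by $\sE_{i,i+1}^{(r)}:=E_i^{(r)}$, $\sF_{i,i+1}^{(r)}:=F_i^{(r)}$ and
\begin{equation}\label{roots}
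\sE_{i,j}^{(r)}:=\Big[\sE_{i,j-1}^{(r-s_{j-1,j})},E_{j-1}^{(s_{j-1,j}+1)}\Big],\qquad
\sF_{i,j}^{(r)}:=\Big[F_{j-1}^{(s_{j,j-1}+1)},\sF_{i,j-1}^{(r-s_{j,j-1})}\Big]
\end{equation}
for $j>i+1$. For all $i,j$ and $r>s_{i,j}$, let $G_{i,j}^{(r)}$ denote $D_i^{(r)}$, $\sE_{i,j}^{(r)}$ or $\sF_{j,i}^{(r)}$, according to whether $i=j$, $i<j$ or $i>j$. By (\ref{poisson}) and induction on $|i-j|$,
\begin{equation}\label{Gsymb}
G_{i,j}^{(r)}\in\F_{pr-1},\qquad\gr_{pr-1}G_{i,j}^{(r)}=e_{i,j}t^{r-1}.
\end{equation}

The relations (\ref{rtt}) admit an anti-involution $\tau:T_{i,j}^{(r)}\mapsto T_{j,i}^{(r)}$. By uniqueness of the factorization, $\tau$ fixes $D_i(u)$ and swaps $E_i(u)$ with $F_i(u)$. Hence it swaps $\Ys$ with $Y_n(\sigma^T)$, and it sends $\sF_{i,j}^{(r)}$ to ${^{\sigma^T}\!}E_{i,j}^{(r)}$.

\subsection{\boldmath Reduction modulo $p$}
We need the following results of Brundan and Kleshchev.

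\begin{Theorem}\label{BK}
Let $R=\C$.
\begin{enumerate}
\item The elements $D_i^{(r)}$ all commute with each other, and for $r,s>0$ we have
\begin{equation}\label{DE}
\big[D_i^{(r)},E_j^{(s)}\big]=(\delta_{i,j}-\delta_{i,j+1})\sum_{m=0}^{r-1}D_i^{(m)}E_j^{(r+s-1-m)}.
\end{equation}
\item The monomials in the $G_{i,j}^{(r)}$ $(r>s_{i,j})$, taken in a fixed order, form a basis of $Y_{n,R}(\sigma)$.
\item There is an isomorphism $\iota:Y_{n,R}(\sigma)\to Y_{n,R}(\sigma^T)$ with
$$
D_i^{(r)}\mapsto D_i^{(r)},\qquad
E_i^{(r+s_{i,i+1})}\mapsto E_i^{(r+s_{i+1,i})},\qquad
F_i^{(r+s_{i+1,i})}\mapsto F_i^{(r+s_{i,i+1})}\qquad(r>0).
$$
\end{enumerate}
\end{Theorem}

Part (1) is contained in \cite[Theorem 5.2]{BK1}. Parts (2) and (3) are \cite[Theorem 2.3(iv) and (2.17)]{BK2}. The shifted Yangian is defined there by a presentation, which is identified with our subalgebra in \cite[Corollary 2.2]{BK2}.

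\begin{Lemma}\label{modp}
All parts of Theorem~\ref{BK} also hold for $R=\k$. Moreover, $\gr\Ys=S(\gs)$.
\end{Lemma}

\begin{proof}
The identities in (1) hold in $Y_{n,\Z}\subset Y_{n,\C}$, hence in $Y_n$.

Adjoin to the $G_{i,j}^{(r)}$ the elements $T_{i,j}^{(r)}$ with $0<r\le s_{i,j}$. By (\ref{Gsymb}), the symbols of this larger family are the free generators of $\gr Y_{n,R}$. So the ordered monomials in it form a basis of $Y_{n,R}$ for every $R$, and those of degree at most $d$ span $\F_d$. Expand an element of $Y_{n,\Z}(\sigma)$ in this basis. By (2) over $\C$, only monomials in the $G_{i,j}^{(r)}$ occur. Hence $Y_{n,\Z}(\sigma)$ is the $\Z$-span of those monomials, and it is a direct summand of $Y_{n,\Z}$. It follows that $Y_{n,\Z}(\sigma)\otimes_\Z\k\cong\Ys$, that (2) holds over $\k$, and that $\gr\Ys=S(\gs)$.

Finally, $\iota$ matches up the generators (\ref{gens}), so it restricts to an isomorphism $Y_{n,\Z}(\sigma)\to Y_{n,\Z}(\sigma^T)$. Tensoring with $\k$ gives (3).
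\end{proof}

The case $\sigma=0$ shows that the $D_i^{(r)}$, $E_i^{(r)}$ and $F_i^{(r)}$ generate $Y_n$.

\section{The centre}

\subsection{Diagonal central elements}
Recall the series (\ref{Cdef}) and (\ref{Bdef}). Their coefficients lie in every $\Ys$.

\begin{Lemma}\label{diag}
The coefficients of $C(u)$ and of $B_i(u)$ belong to $Z(Y_n)$.
\end{Lemma}

\begin{proof}
These series commute with all $D_j^{(s)}$ and are fixed by $\tau$. So it is enough to show that they commute with the space $V$ with basis $\{E_j^{(s)}\mid s>0\}$, for each $j$. Define $\xi:V\to V$ by $E_j^{(s)}\mapsto E_j^{(s+1)}$, and put $\eps:=\delta_{i,j}-\delta_{i,j+1}$. Then (\ref{DE}) says that $[D_i(u),v]=\eps D_i(u)(u-\xi)^{-1}v$ for $v\in V$. Hence
$$
D_i(u-c)^{-1}\,v\,D_i(u-c)=\frac{u-c-\eps-\xi}{u-c-\xi}\,v
$$
for $c\in\k$ and $v\in V[[u^{-1}]]$, where the fraction is expanded in the commutative ring $\k[\xi][[u^{-1}]]$.

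The product of these fractions over $c\in\mathbb F_p$ is $1$, since $c\mapsto c+\eps$ permutes $\mathbb F_p$. So $B_i(u)$ commutes with $V$. In $C(u)$, only the factors $D_j(u-j+1)$ and $D_{j+1}(u-j)$ act non-trivially. They act by $\frac{u-j-\xi}{u-j+1-\xi}$ and by its inverse.
\end{proof}

\subsection{Centralizers}
The next lemma allows us to test centrality on a shifted Yangian of our choice.

\begin{Lemma}\label{cent}
For any shift matrix $\sigma$, an element of $Y_n$ that commutes with $\Ys$ belongs to $Z(Y_n)$.
\end{Lemma}

\begin{proof}
Let $z$ be such an element. It commutes with all $D_i^{(r)}$, and with $E_i^{(s)}$ for large $s$. Suppose that $x:=[z,E_i^{(s)}]\ne0$ for some $i$ and $s$, and take $s$ maximal for this $i$. Applying $\ad z$ to (\ref{DE}) with $j=i$, only one term on the right survives, and we get
$$
\big[D_i^{(r+1)},x\big]=D_i^{(r)}x\qquad\text{for all }r\ge0.
$$
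Choose $d$ minimal with $x\in\F_d$, and let $f:=\gr_dx\ne0$. By (\ref{poisson}),
$$
\{e_{i,i}t^r,f\}=\gr_{d+pr}\big(D_i^{(r)}x\big).
$$
For $r>0$ this is zero, because $D_i^{(r)}\in\F_{pr-1}$. For $r=0$ it is $f$. This contradicts Lemma~\ref{grad}.

So $z$ commutes with all $E_i^{(s)}$. The same argument applied to $\tau(z)$ and $\sigma^T$ shows that $z$ commutes with all $F_i^{(s)}$.
\end{proof}

\subsection{Off-diagonal central elements}

\begin{Lemma}\label{off}
For any $\sigma$, the $p$th powers of all the root vectors $\sE_{i,j}^{(r)}$ and $\sF_{i,j}^{(r)}$ belong to $Z(Y_n)$.
\end{Lemma}

\begin{proof}
By (\ref{comm}), $\ad T_{i,j}^{(1)}$ acts on the span of the $T_{k,l}^{(s)}$, for fixed $s$, in the same way as $\ad e_{i,j}$ acts on $\gl_n$. In any $\k$-algebra we have $(\ad a)^p=\ad(a^p)$, since left and right multiplications commute. As $e_{i,j}^p=0$ for $i<j$, it follows that $(T_{i,j}^{(1)})^p\in Z(Y_n)$.

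Using $\tau$, it suffices to treat $x:=\sE_{i,j}^{(r)}$. By (\ref{roots}),
$$
x=\Big[\cdots\big[E_i^{(r_i)},E_{i+1}^{(r_{i+1})}\big],\dots,E_{j-1}^{(r_{j-1})}\Big]
$$
for some positive integers $r_i,\dots,r_{j-1}$. Let $\rho$ be an upper triangular shift matrix whose $(k,k+1)$-entry is $r_k-1$ for $i\le k<j$. Then $x\in Y_n(\rho)$. The isomorphism $\iota:Y_n(\rho)\to Y_n(\rho^T)$ sends each $E_k^{(r_k)}$ to $E_k^{(1)}=T_{k,k+1}^{(1)}$, so $\iota(x)=T_{i,j}^{(1)}$ by (\ref{comm}). Thus $\iota(x^p)$ is central in $Y_n(\rho^T)$, and $x^p$ is central in $Y_n(\rho)$. Now apply Lemma~\ref{cent}.
\end{proof}

\subsection{Main Theorem}
Fix a shift matrix $\sigma$. For $1\le i,j\le n$ and $r>s_{i,j}$, put
$$
\zeta_{i,j}^{(r)}:=
\begin{cases}
B_i^{(rp)}&\text{if $i=j$,}\\
\big(\sE_{i,j}^{(r)}\big)^p&\text{if $i<j$,}\\
\big(\sF_{j,i}^{(r)}\big)^p&\text{if $i>j$.}
\end{cases}
$$
As in \cite{BT}, the {\em Harish-Chandra centre} $Z_\HC(\Ys)$ is the subalgebra generated by the $C^{(r)}$, and the {\em $p$-centre} $Z_p(\Ys)$ is the subalgebra generated by the $\zeta_{i,j}^{(r)}$. Both lie in $Z(\Ys)$ by Lemmas~\ref{diag} and \ref{off}. Each $D_i(u)$ is bounded, so (\ref{Gsymb}) and Lemmas~\ref{sum} and \ref{norm}(1) give, for $r>0$,
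\begin{equation}\label{symbs}
\gr_{pr-1}C^{(r)}=z_{r-1},\qquad
\gr_{p(pr-1)}\zeta_{i,j}^{(r)}=(e_{i,j}t^{r-1})^p,\qquad
\gr_{p(pr-1)}BC^{(rp)}=z_{r-1}^p.
\end{equation}

\begin{Theorem}[Brundan--Topley]\label{main}
The subalgebras $Z_\HC(\Ys)$ and $Z_p(\Ys)$ together generate $Z(\Ys)$. Each of the following is a free polynomial algebra on the generators indicated:
\begin{enumerate}
\item $Z_\HC(\Ys)$, on $\big\{C^{(r)}\;\big|\;r>0\big\}$;
\item $Z_p(\Ys)$, on $\big\{\zeta_{i,j}^{(r)}\;\big|\;1\le i,j\le n,\ r>s_{i,j}\big\}$;
\item $Z(\Ys)$, on $\big\{C^{(r)}\;\big|\;r>0\big\}\cup\big\{\zeta_{i,j}^{(r)}\;\big|\;(i,j)\ne(1,1),\ r>s_{i,j}\big\}$;
\item $Z_\HC(\Ys)\cap Z_p(\Ys)$, on $\big\{BC^{(rp)}\;\big|\;r>0\big\}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $Z$, $Z_\HC$ and $Z_p$ for the three algebras. By (\ref{symbs}), each of the four families has algebraically independent symbols. So Lemma~\ref{lift} proves (1) and (2), and shows that
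$$
\gr Z_\HC=\k[z_r\mid r\ge0],\qquad\gr Z_p=\k\big[(e_{i,j}t^r)^p\;\big|\;1\le i,j\le n,\ r\ge s_{i,j}\big].
$$

(3) The symbol of any element of $Z$ lies in $S(\gs)$ by Lemma~\ref{modp}. It Poisson commutes with $\gs$ by (\ref{poisson}) and (\ref{Gsymb}). By Corollary~\ref{inv}, it is a polynomial in the elements (\ref{invgens}). These are the symbols of the proposed generators, so Lemma~\ref{lift} applies. This also proves the first assertion of the theorem.

(4) Clearly $BC^{(rp)}\in Z_\HC$. Reordering the factors of (\ref{BCdef}) and using $B_i(u-1)=B_i(u)$, we get $BC(u)=B_1(u)\cdots B_n(u)$. All coefficients of each $B_i(u)$ lie in $Z_p$ by Lemma~\ref{norm}(2), so $BC^{(rp)}\in Z_p$ too. Since $z_r^p=\sum_i(e_{i,i}t^r)^p$, we may replace each generator $(e_{1,1}t^r)^p$ of $\gr Z_p$ by $z_r^p$. The other generators are algebraically independent over $\gr Z_\HC$. Hence
$$
\gr(Z_\HC\cap Z_p)\subseteq\gr Z_\HC\cap\gr Z_p=\k[z_r^p\mid r\ge0].
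$$
Now (\ref{symbs}) and Lemma~\ref{lift} finish the proof.
\end{proof}

We also recover \cite[Corollaries 5.12 and 5.13]{BT}.

\begin{Corollary}
The ordered monomials in the $G_{i,j}^{(r)}$ $(r>s_{i,j})$ with all exponents less than $p$ form a basis of $\Ys$ over $Z_p(\Ys)$. Those that involve no $G_{1,1}^{(r)}$ form a basis of $\Ys$ over $Z(\Ys)$.
\end{Corollary}

\begin{proof}
The symbols of these two sets of monomials are bases of $S(\gs)$ over $\gr Z_p(\Ys)$ and over $\gr Z(\Ys)$, respectively. Bases lift by induction on degree.
\end{proof}

\subsection{The centre in RTT generators}
We end with the form of the result that is stated in the introduction to \cite{BT}. Take $\sigma=0$ and let
$$
S_{i,j}(u):=T_{i,j}(u)T_{i,j}(u-1)\cdots T_{i,j}(u-p+1).
$$

\begin{Lemma}\label{Scent}
The coefficients of $T_{i,j}(u)$ commute with each other, and the coefficients of $S_{i,j}(u)$ belong to $Z(Y_n)$.
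\end{Lemma}

\begin{proof}
For $i=j=1$, this holds because $T_{1,1}(u)=D_1(u)$ and $S_{1,1}(u)=B_1(u)$. Each term of (\ref{rtt}) has $i,k$ as its row indices and $j,l$ as its column indices. So $T(u)\mapsto gT(u)g^{-1}$ defines an automorphism of $Y_{n,R}$ for each $g\in GL_n(R)$. Using permutation matrices, it remains to treat $(i,j)=(1,2)$.

Take $R=\k[c]$ for an indeterminate $c$, and $g=1-ce_{2,1}$. Then $T_{1,1}(u)$ maps to $T_{1,1}(u)+cT_{1,2}(u)$. The coefficients of this series therefore commute, and extracting the $c^2$-terms of their commutators gives the first claim. The image of $S_{1,1}(u)$ is central, and its $c^p$-coefficient is $S_{1,2}(u)$.
\end{proof}

By Lemma~\ref{pbw}, $Y_n$ is a filtered subalgebra of $Y_{n+1}$. This embedding, which is also used in \cite[Lemma 6.8]{BT}, preserves the Drinfeld generators and hence the elements $\zeta_{i,j}^{(r)}$.

\begin{Theorem}
We have $Z_p(Y_n)=Y_n\cap Z(Y_{n+1})$, and this algebra is freely generated by the $S_{i,j}^{(rp)}$ with $1\le i,j\le n$ and $r>0$. The centre $Z(Y_n)$ is freely generated by the $C^{(r)}$ and the $S_{i,j}^{(rp)}$ with $(i,j)\ne(1,1)$ and $r>0$.
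\end{Theorem}

\begin{proof}
Let $A:=Y_n\cap Z(Y_{n+1})$. By Lemmas~\ref{diag}, \ref{off} and \ref{Scent} for $Y_{n+1}$, it contains both $\zeta_{i,j}^{(r)}$ and $S_{i,j}^{(rp)}$ for $i,j\le n$. Both of these have symbol $(e_{i,j}t^{r-1})^p$, by (\ref{symbs}) and Lemma~\ref{norm}(1).

Let $f\in\gr A$. By Lemma~\ref{grad} for $\gl_{n+1}$, each $\nabla_{\!s}f$ is a scalar matrix of size $n+1$. Its last diagonal entry is zero because $f\in S(\g)$. So all partial derivatives of $f$ vanish, and $f$ is a polynomial in the $(e_{i,j}t^r)^p$. By Lemma~\ref{lift}, each of the two families freely generates $A$. The last assertion follows exactly as in the proof of Theorem~\ref{main}(3).
\end{proof}

\begin{Remark}
The introduction to \cite{BT} defines $C(u)$ as the quantum determinant of $T(u)$. This agrees with (\ref{Cdef}) over $\C$ by \cite[Theorem 8.6]{BK1}. By Lemma~\ref{pbw}, the two definitions also agree over $\Z$, and hence over $\k$.
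\end{Remark}

\end{document}
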